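\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\e}{\mathbb{E}}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\cov}{\mathrm{Cov}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}
\title{Calibrated composite empirical likelihood:\\ efficient estimation for multisample clustered data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Clustered samples from related populations can be analyzed by a composite empirical likelihood under a density ratio model. Chen, Li, Liu and Zidek proved that the resulting estimators of distribution functions and quantiles are asymptotically normal. We find the best possible asymptotic covariance for this problem and attain it. The new estimator maximizes the same composite likelihood after the clusters receive explicit calibration weights. It converges as a process, needs two moments of the basis function in place of exponential moments, and admits the cluster bootstrap. It is locally asymptotically minimax at every distribution in the model, whatever the dependence within clusters. This includes degenerate distributions at which the usual tangent space calculation gives a bound that is too small. In random effects models with clusters of size $d$, the variance of the unweighted estimator is at most $(d+1)^2/(4d)$ times the optimum, and this factor is attained.

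\medskip\noindent\textbf{Short title:} \textit{Calibrated composite empirical likelihood}
\end{abstract}

\section{Introduction}

Measurements often arrive in groups. Teeth share a mouth, pupils share a classroom, and boards share a production lot. Dependence within a group affects both the precision of an estimator and the best way to construct it.

The first effect is well understood. One may estimate as if the observations were independent and then correct the standard errors \citep{lindsay}. The second is harder to handle. For regression means, a working covariance matrix can recover lost efficiency \citep{zeger}. For a marginal distribution and its quantiles, the relevant covariance is an unknown operator on a function space, and it may be singular.

Our starting point is the work of \citet{cllz}, which was motivated by the monitoring of low quantiles of lumber strength. They link the marginal distributions of several populations by a density ratio model (DRM), assume only exchangeability within clusters, and maximize a composite empirical likelihood (CEL). Their main theorem gives the limiting normal distribution of the fitted distribution functions, and they deduce that of the quantiles. They note that the CEL may lose efficiency, and report that the multivariate empirical likelihoods they tried did worse. How much is lost, and whether it can be recovered, were left open.

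We answer both questions. We reweight the clusters so as to reduce the discrepancies between the fitted and empirical distribution functions, and then maximize the CEL again. Under weaker conditions than theirs, the resulting estimator has a Gaussian process limit whose covariance is no larger than that of the CEL or of the empirical distributions. No estimator has a smaller local asymptotic minimax risk. Neither statement places any condition on the joint distribution of a cluster beyond exchangeability.

For independent data, empirical likelihood \citep{owen} under the DRM \citep{anderson79} was developed by \citet{qinzhang} and \citet{chenliu}. Efficiency is studied by \citet{breslow}, \citet{zhangchen} and \citet{ma}, and process convergence and the bootstrap by \citet{zhuang}. For clustered data, \citet{cltz} give permutation tests under a rotating design. We know of no earlier efficiency bound or efficient estimator for clustered data under the DRM.

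The closest work in method concerns bivariate distributions with known or equal marginals \citep{brw,pengschick,wangpeng}. We borrow from it the projection onto a growing family of marginal constraints. Those papers assume nondegenerate dependence, for instance that the joint distribution dominates a multiple of the product of its marginals. We also use calibration weights \citep{deville,brownnewey}, growing sets of moment conditions \citep{donald}, and ridge regularization of their covariance \citep{carrasco}. The lower bound is in the tradition of \citet{hajek}. Its main new step hides a second-order correction of the marginals inside a contamination of size $O(1/n)$. This step removes the nondegeneracy assumption.

Section 2 defines the estimator and states its limit theory, the lower bound and the bootstrap result. Section 3 compares it with the CEL and gives exact examples. Section 4 concludes. All proofs are in the Supplementary Materials at the end.

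\section{Clustered samples, density ratio model, and calibrated composite empirical likelihood}

We observe $m+1\ge2$ independent samples. Sample $k$ consists of $n_k$ independent clusters in $\RR^{d_k}$ with distribution $F_k$, and each member of such a cluster has distribution $G_k$. The sample comes from population $\pi(k)\in\{0,\dots,m'\}$, where $\pi$ is onto and $\pi(0)=0$. For a known basis function $q$, the DRM is
\begin{equation}\label{drm}
\frac{dG_k}{dG_0}(x)=\exp\{\theta^\top Q_k(x)\},\qquad Q_k=e_{\pi(k)}\otimes q .
\end{equation}
Here $e_1,\dots,e_{m'}$ are the unit vectors of $\RR^{m'}$ and $e_0=0$. \citet{cllz} treat $\pi(k)=k$ and $d_k=d$. Letting several samples share a population accommodates unequal cluster sizes.

Put $n=\sum_kn_k$, and let $\rho_k>0$ be the limit of $n_k/n$. The estimators are computed with these constants. Write $P=(F_0,\dots,F_m)$, $\bG=(G_0,\dots,G_m)$, $\bar G=\sum_k\rho_kG_k$ and $I_y(x)=\ind(x\le y)$. For a tuple $R=(R_k)$ of cluster distributions and tuples $g,g'$ of functions of a cluster, let
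\[
Rg=\sum_k\rho_k\int g_k\,dR_k,\qquad \cov_R(g,g')=\sum_k\rho_k\cov_{R_k}(g_k,g'_k).
\]
For a tuple $f=(f_k)$ of functions on $\RR$, let $Af$ be the tuple of cluster averages, $(Af)_k(\yy)=d_k^{-1}\sum_lf_k(y_l)$. A single function $a$ is identified with $(a,\dots,a)$. Define
\[
h_k(x;\theta)=\frac{\rho_k\exp\{\theta^\top Q_k(x)\}}{\sum_s\rho_s\exp\{\theta^\top Q_s(x)\}},\qquad
S_k(x;\theta)=Q_k(x)-\sum_sh_s(x;\theta)Q_s(x).
\]

The CEL fit to $R$ is obtained by letting $\theta(R)$ maximize the concave function $\ell(\theta;R)=RA\{(\log h_k(\cdot;\theta))_k\}$ and setting
\begin{equation}\label{cel}
G_r(y;R)=\rho_r^{-1}RA\{h_r(\cdot;\theta(R))I_y\}.
\end{equation}
When $q$ contains the constant 1, the score equations for the intercepts show that these are distribution functions. They satisfy \eqref{drm}. The estimator of \citet{cllz} is $\hat G_r=G_r(\cdot;\PP_n)$, where $\PP_n$ is the tuple of empirical distributions of the clusters.

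To calibrate, fix a dense sequence $t_1,t_2,\dots$ in $\RR$, an integer $J$ and a number $\kappa>0$. Let $\eta(\theta)$ be the vector of the $mJ$ tuples
\[
\eta_{si,k}(x;\theta)=\{\delta_{sk}-h_s(x;\theta)\}I_{t_i}(x),\qquad 1\le s\le m,\quad 1\le i\le J,
\]
where $\delta_{sk}=\ind(s=k)$. At the CEL fit, $\PP_nA\eta_{si}$ is $\rho_s$ times the difference between the empirical and fitted values of $G_s(t_i)$. Given $R$, proceed as follows.

\begin{enumerate}
\item Put $\hat\theta=\theta(R)$. Let $\hat D$ be the matrix with rows $RA\{h_s(\cdot;\hat\theta)I_{t_i}S_s(\cdot;\hat\theta)^\top\}$, and put
\[
\hat M=I-\hat D(\hat D^\top\hat D)^{-1}\hat D^\top,\qquad \hat\zeta=\hat MA\eta(\hat\theta),\qquad \hat\Sigma=\cov_R(\hat\zeta,\hat\zeta).
\]
\item Put $\hat\lambda=(\hat\Sigma+\kappa I)^{-1}R\hat\zeta$, and define $\tilde R$ by
\[
d\tilde R_k=w_k\,dR_k,\qquad w_k=1-\hat\lambda^\top\Big(\hat\zeta_k-\int\hat\zeta_k\,dR_k\Big).
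\]
\item Compute the CEL fit \eqref{cel} to $\tilde R$.
\end{enumerate}

The \emph{calibrated CEL estimator} $\tilde\bG=(\tilde G_r)$ is the result for $R=\PP_n$. If a step is undefined or a weight is negative, we return the empirical distribution functions. This event has probability tending to zero.

\subsection{Asymptotic properties of the calibrated estimate}

We use the following conditions.

\begin{enumerate}
\item[\bf C1.] $n\to\infty$ and $n_k/n\to\rho_k>0$ for each $k$.
\item[\bf C2.] Each $F_k$ is exchangeable.
\item[\bf C3.] Model \eqref{drm} holds with some value $\theta^*$, and $\int|q|^2d\bar G<\infty$.
\item[\bf C4.] The components of $q$ are linearly independent in $L^2(G_0)$, and the first equals 1.
\end{enumerate}

These are the conditions of \citet{cllz}, without continuity of $q$ and with second moments replacing exponential moments. The tuning constants are chosen throughout so that
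\begin{equation}\label{tune}
J\to\infty,\qquad\kappa\to0,\qquad J^4/(n\kappa^3)\to0 .
\end{equation}
For example, $J=\lceil n^{1/8}\rceil$ and $\kappa=1/J$ work for every $P$.

An omitted argument $\theta$ means $\theta^*$. Let $\cH$ be the Hilbert space of tuples $f$ with $f_k\in L^2(G_k)$ and inner product $\langle f,f'\rangle=\sum_k\rho_k\int f_kf_k'\,dG_k$. Define the closed subspaces
\[
\cS=\{(a+\beta^\top Q_k)_k: a\in L^2(\bar G),\ \beta\text{ a vector}\},\qquad \cN=\cS^\perp .
\]
Explicitly, $f\in\cN$ means that $\sum_kh_kf_k=0$ almost everywhere and $\langle f,Q\rangle=0$. Put $W=\langle S,S^\top\rangle$, $B_r(y)=\int h_rS_rI_y\,d\bar G$ and
\[
u_{r,y}=(\delta_{rk}I_y/\rho_r)_k,\qquad \gamma_{r,y}=\rho_r^{-1}\{h_rI_y+B_r(y)^\top W^{-1}S\}.
\]
We show below that $\gamma_{r,y}$ is the projection of $u_{r,y}$ on $\cS$. The asymptotic covariance of the CEL in Theorem 1 of \citet{cllz} is
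\[
\omega_{rs}(x,y)=\cov_P(A\gamma_{r,x},A\gamma_{s,y}).
\]

Let $\cL$ be the Hilbert space of tuples $g$ with $g_k\in L^2(F_k)$ symmetric in its arguments, and with inner product $\cov_P$. Tuples that differ by constants are identified, and we use centered representatives. Let $\cT$ be the orthogonal complement of $A\cN$ in $\cL$. Let $\psi_{r,y}$ be the projection of $A\gamma_{r,y}$, or equivalently of $Au_{r,y}$, on $\cT$. Define
\[
\tilde\omega_{rs}(x,y)=\cov_P(\psi_{r,x},\psi_{s,y}).
\]
In particular,
\begin{equation}\label{bound}
\tilde\omega_{rr}(y,y)=\inf_{f\in\cN}\var_P\{A(\gamma_{r,y}-f)\}.
\end{equation}

Let $\mathcal P$ be the set of tuples satisfying C2 and C3, and write $H^2(F,F')=\int(\sqrt{dF}-\sqrt{dF'})^2$. A sequence $P_n=(F_{k,n})$ in $\mathcal P$, with marginals $\bG_n=(G_{k,n})$, is called \emph{local} if $n\sum_kH^2(F_{k,n},F_k)$ is bounded and $|q|^2$ is uniformly integrable under the $G_{k,n}$. The constant sequence $P_n=P$ is local. A local sequence need not be contiguous to $P$.

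Let $\DD=\ell^\infty(\RR)^{m+1}$. Let $\DD_0$ consist of the elements whose components are uniformly continuous for $\varrho(y,y')=|\bar G(y)-\bar G(y')|^{1/2}$. We call a map $\varphi$ from tuples of distribution functions to a normed space $\mathbb B$ \emph{differentiable} if it is Hadamard differentiable at $\bG$ tangentially to $\DD_0$. Its derivative is denoted by $\varphi'$.

\begin{theorem}\label{upper}
Assume C1--C4. Along every local sequence,
\[
\sqrt n(\tilde\bG-\bG_n)\rightsquigarrow\ZZ\quad\text{in }\DD,
\]
where $\ZZ$ is a centered Gaussian process with paths in $\DD_0$ and covariance $\tilde\omega_{rs}(x,y)$. For every differentiable $\varphi$,
\[
\sqrt n\{\varphi(\tilde\bG)-\varphi(\bG_n)\}\rightsquigarrow\varphi'(\ZZ).
\]
\end{theorem}

A quantile $\xi_r=G_r^{-1}(\alpha)$ is differentiable under the following condition \citep[Lemma 21.3]{vdv}.
\begin{enumerate}
\item[\bf C5.] $G_r$ has a positive derivative $G_r'(\xi_r)$ at $\xi_r$.
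\end{enumerate}
Thus any finite set of calibrated quantiles satisfying C5 is jointly asymptotically normal, with covariances $\tilde\omega_{rs}(\xi_r,\xi_s)/\{G_r'(\xi_r)G_s'(\xi_s)\}$.

\subsection{The efficiency bound}

A \emph{loss} is a continuous symmetric function $L:\mathbb B\to[0,\infty)$ with convex sublevel sets. A \emph{random effects distribution} is one of the form $\int\mu^{\otimes d}\,d\Xi(\mu)$, under which the members are conditionally independent and identically distributed. Define
\[
\mathcal U_n(K)=\Big\{P'\in\mathcal P:\ n\sum_kH^2(F_k',F_k)\le K,\ G_k'\le2G_k\text{ as measures for all }k\Big\}.
\]
The last restriction only strengthens a lower bound.

\begin{theorem}\label{lower}
Assume C1--C4, and let $\varphi$ be differentiable and $L$ a loss.
\begin{enumerate}
\item[(a)] With the infimum taken over all estimators $\check\varphi$,
\[
\lim_{K\to\infty}\liminf_{n\to\infty}\inf_{\check\varphi}\sup_{P'\in\mathcal U_n(K)}\e_{P'}L\big(\sqrt n\{\check\varphi-\varphi(\bG')\}\big)\ \ge\ \e L\{\varphi'(\ZZ)\}.
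\]
If $L$ is bounded, the maximal risk of $\varphi(\tilde\bG)$ over $\mathcal U_n(K)$ converges to the right-hand side for every $K$.
\item[(b)] If all $F_k$ are random effects distributions, (a) remains true when $\mathcal P$ is restricted to such distributions.
\item[(c)] Suppose that for each $k$, a bounded $f$ for which $\sum_lf(Y_l)$ is $F_k$-almost surely constant must itself be $G_k$-almost surely constant. Then every $v\in\cT$ is the score of a local sequence:
\begin{equation}\label{dqm}
\sum_k\int\Big\{\sqrt n\big(\sqrt{dF_{k,n}}-\sqrt{dF_k}\big)-\tfrac12v_k\sqrt{dF_k}\Big\}^2\to0 .
\end{equation}
\end{enumerate}
\end{theorem}

Part (a) holds at every $P$. It covers quantiles, their differences, and losses based on the supremum norm. Part (b) says that knowing the data to follow a nonparametric random effects model does not help. The condition in (c) holds for random effects distributions and for distributions that dominate the product of their marginals. Under it, $\tilde\omega$ is also the bound in the convolution theorem \citep[Theorem 3.11.2]{vw}. Example \ref{degenerate} shows that (c) is false without the condition.

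\subsection{Cluster-based bootstrap}

Draw $n_k$ clusters with replacement from sample $k$, independently for each $k$. Let $\PP_n^*$ be their empirical distributions, and let $\tilde\bG^*$ be the result of Steps 1--3 for $R=\PP_n^*$.

\begin{theorem}\label{boot}
Assume C1--C4. Given the data, $\sqrt n(\tilde\bG^*-\tilde\bG)\rightsquigarrow\ZZ$ in $\DD$ in probability. If $\varphi$ is real-valued and differentiable and $\var\{\varphi'(\ZZ)\}>0$, then
\[
\sup_x\Big|{\Pr}^*\big[\sqrt n\{\varphi(\tilde\bG^*)-\varphi(\tilde\bG)\}\le x\big]-\Pr\big[\sqrt n\{\varphi(\tilde\bG)-\varphi(\bG)\}\le x\big]\Big|=o_p(1).
\]
\end{theorem}

The percentile intervals and monitoring tests of \citet{cllz} therefore remain valid with the calibrated estimator.

\section{Efficiency comparisons}

Let $u$ be a finite linear combination of the $u_{r,y}$, and let $\gamma$ and $\psi$ be the same combination of the $\gamma_{r,y}$ and $\psi_{r,y}$. This covers values of the distribution functions, quantiles, and their differences. The empirical, CEL and calibrated estimators have asymptotic variances
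\[
\sigma^2_{\rm EMP}=\var_P(Au),\qquad\sigma^2_{\rm CEL}=\var_P(A\gamma),\qquad\tilde\sigma^2=\var_P(\psi).
\]
Define an operator $T$ on $\cH$ by $(Tf)_k(x)=\e_{F_k}\{(Af)_k\mid Y_1=x\}-\int f_k\,dG_k$.

\begin{theorem}\label{compare}
Assume C1--C4.
\begin{enumerate}
\item[(a)] We have $\tilde\sigma^2\le\min(\sigma^2_{\rm EMP},\sigma^2_{\rm CEL})$. Moreover, $\tilde\sigma^2=\sigma^2_{\rm CEL}$ if and only if $T\gamma\in\cS$.
\item[(b)] If all $F_k$ are random effects distributions and $d=\max_kd_k$, then
\[
\sigma^2_{\rm CEL}\le\frac{(d+1)^2}{4d}\,\tilde\sigma^2 .
\]
\end{enumerate}
\end{theorem}

Part (a) parallels the criterion of \citet{kruskal} for the optimality of least squares, and (b) rests on the inequality of \citet{kantorovich}. In the examples, $\pi(k)=k$ and $d_k=d$.

\begin{example}[The factor is attained]
Take $m=1$, $\rho_0=\rho_1=1/2$, $G_0=G_1=N(0,1)$ and $q(x)=(1,x^2)^\top$. Let cluster members be independent in sample 0 and identical in sample 1. Consider $G_0(0)$, or equivalently the median. With $a=I_0-1/2$,
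\[
u_{0,0}=(1+a,a)+(a,-a),\qquad(1+a,a)\in\cS,\quad(a,-a)\in\cN .
\]
Hence $\sigma^2_{\rm EMP}=1/(2d)$ and $\sigma^2_{\rm CEL}=(d+1)/(8d)$, while
\[
\tilde\sigma^2\le\min_c\frac{(1+c)^2/d+(1-c)^2}{8}=\frac1{2(d+1)} .
\]
So equality holds in Theorem \ref{compare}(b). For $d=10$, the CEL has $3.025$ times the optimal variance and $2.75$ times the variance of the empirical estimator.

Outside random effects models there is no finite factor. If $d=2$ and the clusters of sample 0 are instead $(Y,-Y)$, then $\tilde\sigma^2=0$ and $\sigma^2_{\rm CEL}=1/8$.
\end{example}

\begin{example}[Normal random effects]
Let $F_k$ be exchangeable normal with mean $\mu_k$, variance $\sigma_k^2$ and correlation $\tau_k\in[0,1)$. Take $d\ge2$ and $q(x)=(1,x,x^2)^\top$. Then the CEL is efficient for all $G_r(y)$ if and only if all $\tau_k$ vanish or all $F_k$ coincide.

Indeed, the $u_{r,y}$ span a dense subspace of $\cH$, so the criterion is $T\cS\subset\cS$. It clearly holds in the two stated cases. Conversely, apply it to $\cos tx$ and $\sin tx$. The bounded functions
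\[
\e_{F_k}(e^{itY_2}\mid Y_1=x)=\exp\{it\tau_kx+it(1-\tau_k)\mu_k-t^2(1-\tau_k^2)\sigma_k^2/2\}
\]
must then differ by polynomials in $x$, hence by constants. If some $\tau_k\ne0$, this forces all $(\tau_k,\mu_k,\sigma_k)$ to agree. In particular, the CEL is not fully efficient in any of the normal random effects designs simulated by \citet{cllz}.
\end{example}

\begin{example}[The pathwise bound can be too small]\label{degenerate}
Take $m=1$, $d=3$ and $q(x)=(1,x)^\top$. A cluster of sample 0 is a random permutation of $(-1,0,1)$. A cluster of sample 1 is a random permutation of $(0,\epsilon_1,\epsilon_2)$, where $\epsilon_1,\epsilon_2$ are independent fair signs. Both marginals are uniform on $\{-1,0,1\}$. The components of any $f\in\cN$ are multiples of $\ind(x=0)-1/3$, so $Af=0$. Thus $\tilde\omega_{11}(-1,-1)=1/(18\rho_1)$.

Now let $P_n\in\mathcal P$ satisfy \eqref{dqm} for any score. Then $F_{k,n}$ has mass $o(1/n)$ outside the support of $F_k$. Up to errors $o(1/n)$, it follows that $G_{0,n}$ is uniform and that $G_{1,n}$ has masses $1/3-\delta_n$, $1/3$, $1/3+\delta_n$ for some $\delta_n$. Under the DRM, the ratio $G_{k,n}\{-1\}G_{k,n}\{1\}/G_{k,n}\{0\}^2$ does not depend on $k$. Hence $\delta_n^2=o(1/n)$.

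The pathwise derivative of $G_1(-1)$ therefore vanishes, and the tangent space calculation gives the variance bound 0. By Theorem \ref{lower}(a), the local minimax variance is $1/(18\rho_1)$.
\end{example}

\section{Summary and discussion}

One explicit reweighting of the clusters makes the CEL asymptotically optimal at every distribution in the model. The fitted distributions still satisfy the DRM, and the cluster bootstrap still applies.

The results are first-order and asymptotic. We have not studied the finite-sample choice of $J$, $\kappa$ and the points $t_i$, which will matter when there are few clusters. The number of samples and the cluster sizes are fixed. Efficiency with clusters of unbounded size is not addressed; see \citet{yomakou} for recent limit theory in that regime.

\section*{Supplementary Materials}

Constants $C$ do not depend on $n$ or $y$. We write $\|\cdot\|$ for the operator norm, $\|\cdot\|_1$ for the total variation or $L^1$ norm, and $Fg=\int g\,dF$. We use
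\begin{equation}\label{hell}
H^2(F,F')\le\|F-F'\|_1\le2H(F,F'),\qquad|(F'-F)g|^2\le2H^2(F,F')\,(F'+F)g^2 .
\end{equation}
Note that $\rho_k\,dG_k=h_k\,d\bar G$ and $\sum_kh_kS_k=0$. The gradient of $\log h_k$ in $\theta$ is $S_k$, and its Hessian is $-V$, where $V=\sum_sh_sS_sS_s^\top$. For $j=1,2,3$, the $j$th derivatives of $h_k$ and $\log h_k$ are bounded by $C|q|^j$, uniformly in $\theta$.

\subsection*{Projections}

Let $D$, $M$, $\zeta$ and $\Sigma$ be the quantities of Step 1 for $R=P$ and $\hat\theta=\theta^*$. Then $|\eta_k|^2\le2J$, $|\zeta_k|^2\le2J$ and $PA\eta=0$.

\begin{lemma}\label{geom}
\begin{enumerate}
\item[(a)] $W$ is positive definite, and $\gamma_{r,y}$ is the projection of $u_{r,y}$ on $\cS$.
\item[(b)] For large $J$, the eigenvalues of $D^\top D$ are bounded away from zero. The spaces $\cN_J=\{\bc^\top\eta:\bc^\top D=0\}$ increase with $J$, and their union is a dense subspace of $\cN$.
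\item[(c)] For $g\in\cL$, put $\bc_n(g)=(\Sigma+\kappa I)^{-1}\cov_P(\zeta,g)$. Then
\begin{equation}\label{ridge}
\bc_n(g)^\top(\Sigma+\kappa I)\bc_n(g)\le\var_P(g),
\end{equation}
and $g-\bc_n(g)^\top\zeta$ converges in $\cL$ to the projection of $g$ on $\cT$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\cA$ be the closed subspace of tuples $(a,\dots,a)$ in $\cH$. The projection of $f$ on $\cA$ is $\sum_kh_kf_k$. The components of $S$ and $\eta$ are orthogonal to $\cA$, and $\cS=\cA\oplus\mathrm{span}(S)$. If $\beta^\top S=0$, then $\beta^\top Q_k=\beta^\top Q_0=0$ for all $k$, so $\beta=0$ by C4. Thus $W$ is positive definite. The projection formula follows from $\langle u_{r,y},S\rangle=B_r(y)/\rho_r$.

(b) For $f\perp\cA$ we have $\langle f,\eta_{si}\rangle=\int h_sf_sI_{t_i}\,d\bar G$. This shows that $D=\langle\eta,S^\top\rangle$, so $\cN_J\subset\cN$. If these inner products vanish for all $s\ge1$ and all $i$, then $f_s=0$ for $s\ge1$ because the $t_i$ are dense, and then $f_0=0$. Hence the $\eta_{si}$ span a dense subspace of $\cA^\perp$. The kernels of $D$ therefore decrease to $\{0\}$, so $D$ has full column rank for some $J_0$. Also, $D^\top D$ increases with $J$.

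Given $f\in\cN$, choose finite combinations $f^j$ of the $\eta_{si}$ with $f^j\to f$. Then $\langle f^j,S\rangle\to0$. By the full rank at $J_0$, we can subtract from $f^j$ a combination of the $\eta_{si}$, $i\le J_0$, that tends to zero and makes the difference orthogonal to $S$. This proves density.

(c) The left side of \eqref{ridge} equals $\cov_P(\bc_n^\top\zeta,g)$, so \eqref{ridge} follows from the Cauchy--Schwarz inequality. The vector $\bc_n(g)$ minimizes $\var_P(g-\bc^\top\zeta)+\kappa|\bc|^2$, and $\bc^\top\zeta\in A\cN_J$ for every $\bc$.

Fix $f=\bc^\top\eta\in\cN_{J'}$. For $J\ge J'$, pad $\bc$ with zeros. Then $M\bc=\bc$ and $Af=\bc^\top\zeta$, while $|\bc|$ stays fixed. Since $\kappa\to0$,
\[
\limsup_n\var_P\{g-\bc_n(g)^\top\zeta\}\le\var_P(g-Af).
\]
By (b) and the continuity of $A$, the distance from $g$ to $\bc_n(g)^\top\zeta$ tends to the distance from $g$ to $A\cN$. Pythagoras' theorem completes the proof.
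\end{proof}

\subsection*{Proofs of Theorems \ref{upper} and \ref{boot}}

Fix a local sequence $P_n$, and let $R$ be any one of $P_n$, $\PP_n$ and $\PP_n^*$. In each case $\e R=P_n$. Probabilities refer to the data and the resampling jointly, unless we condition. We expand all three cases around $P$ and then subtract.

For nonrandom tuples $g$ and $f$, which may depend on $n$,
\begin{equation}\label{max}
\e\sup_{y\le\infty}\big|(R-P)\{g\,A(fI_y)\}\big|^2\le Cn^{-1}(P+P_n)\{g^2A(f^2)\}.
\end{equation}
To see this, split into positive and negative parts and assume $f,g\ge0$. The functions $g_kA(f_kI_y)$ are then monotone in $y$, so they form a VC-subgraph class of index 2. For such a class, the second moment of the supremum of the empirical process is at most a universal constant times that of the envelope \citep[Theorem 2.14.1]{vw}. Apply this to $\PP_n-P_n$ and, conditionally, to $\PP_n^*-\PP_n$. For $P_n-P$, use \eqref{hell}.

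Taking $f=1$ and $y=\infty$ in \eqref{max} gives a bound for a single tuple $g$. Since $A|q|^2$ is uniformly integrable under $P_n$, truncation then shows that
\begin{equation}\label{lln}
(R-P)g=o_p(1)\quad\text{for each fixed $g$ with }|g|\le CA|q|^2 .
\end{equation}

Let $\mathcal G$ consist of all $A\gamma_{r,y}$ and the components of $AS$. Its members are bounded by $CA|q|$, and $B_r(y)$ is bounded in $y$. Summing \eqref{max} over coordinates and using $|\zeta|^2\le2J$ gives
\begin{equation}\label{covs}
\begin{gathered}
|RA\eta|=O_p(\sqrt{J/n}),\qquad\|\cov_R(\zeta,\zeta)-\Sigma\|=O_p(J/\sqrt n),\\
\sup_{g\in\mathcal G}|\cov_R(\zeta,g)-\cov_P(\zeta,g)|=O_p(\sqrt{J/n}).
\end{gathered}
\end{equation}

\begin{lemma}\label{celexp}
Let $R'$ be a random tuple of distributions with $dR_k'/dR_k=1+o_p(1)$ uniformly and $R'AS=O_p(n^{-1/2})$. Then $\theta(R')$ exists and is unique with probability tending to one, $\theta(R')-\theta^*=O_p(n^{-1/2})$, and
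\[
\sup_y|G_r(y;R')-R'A\gamma_{r,y}|=o_p(n^{-1/2}).
\]
\end{lemma}

\begin{proof}
On the ball $|\theta-\theta^*|\le n^{-1/4}$ we have $\|V(\theta)-V\|\le C\min(n^{-1/4}|q|^3,|q|^2)$. By uniform integrability and \eqref{lln}, the Hessian $-R'AV(\theta)$ of $\ell(\cdot;R')$ converges to $-W$ in probability, uniformly on this ball. The gradient at $\theta^*$ is $R'AS=O_p(n^{-1/2})$. Hence, with probability tending to one, $\ell$ is smaller on the boundary than at $\theta^*$. By concavity it has a unique maximizer, which lies inside the ball. The score equation gives
\[
\theta(R')-\theta^*=W^{-1}R'AS+o_p(n^{-1/2}).
\]
Now use $h_r(\theta)=h_r+h_rS_r^\top(\theta-\theta^*)+O(|q|^2|\theta-\theta^*|^2)$ in \eqref{cel}. By \eqref{max}, $R'A(h_rS_rI_y)\to B_r(y)$ in probability, uniformly in $y$. The result follows.
\end{proof}

Since $PAS=0$, the lemma applies to $R'=R$. The next lemma lets us apply it to $\tilde R$.

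\begin{lemma}\label{calib}
The calibration weights are $1+o_p(1)$ uniformly. Uniformly over $g\in\mathcal G$,
\begin{equation}\label{calexp}
(\tilde R-P)g=(R-P)\{g-\bc_n(g)^\top\zeta\}+o_p(n^{-1/2}).
\end{equation}
Moreover, $\tilde RAS=O_p(n^{-1/2})$.
\end{lemma}

\begin{proof}
We have $\hat\theta-\theta^*=O_p(n^{-1/2})$. By \eqref{max} and the bound on the second derivatives of $h_s$, the rows of $\hat D-D$ are uniformly $O_p(n^{-1/2})$. Thus $\|\hat D-D\|=O_p(\sqrt{J/n})$.

Write $D^+=(D^\top D)^{-1}D^\top$, and define $\hat D^+$ likewise. Then $\hat M(I-M)=\hat M(D-\hat D)D^+$ and $M(I-\hat M)=M(\hat D-D)\hat D^+$. Since $\hat M-M=\hat M(I-M)-(I-\hat M)M$, Lemma \ref{geom}(b) yields
\[
\|\hat M-M\|=O_p(\sqrt{J/n}).
\]
Taylor expansion at $\hat\theta$ gives
\[
RA\eta=RA\eta(\hat\theta)+\hat D(\hat\theta-\theta^*)+O_p(\sqrt J/n).
\]
Multiplying by $\hat M$ removes the middle term. With \eqref{covs}, we get
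\[
|R\hat\zeta-R\zeta|=O_p(J/n),\qquad|\hat\lambda|=O_p(\kappa^{-1}\sqrt{J/n}).
\]
Therefore $\sup|w_k-1|=O_p\{J/(\kappa\sqrt n)\}=o_p(1)$.

Next, $|\hat\zeta-\zeta|\le C\sqrt J\{\|\hat M-M\|+|\hat\theta-\theta^*|A|q|\}$, so $R|\hat\zeta-\zeta|^2=O_p(J^2/n)$. Put $E_g=\cov_R(\hat\zeta,g)-\cov_P(\zeta,g)$. The Cauchy--Schwarz inequality and \eqref{covs} give
\[
\|\hat\Sigma-\Sigma\|=O_p(J^{3/2}/\sqrt n),\qquad\sup_{g\in\mathcal G}|E_g|=O_p(J/\sqrt n).
\]
Write $\bc=\bc_n(g)$. By \eqref{ridge}, $|\bc|\le C\kappa^{-1/2}$. The definitions of $w$, $\hat\lambda$ and $\bc$ give the identity
\[
Rg-\tilde Rg-\bc^\top R\zeta=\hat\lambda^\top E_g+\bc^\top(R\hat\zeta-R\zeta)-\bc^\top(\hat\Sigma-\Sigma)\hat\lambda .
\]
The right side is uniformly $O_p\{J^2/(n\kappa^{3/2})\}$, which is $o_p(n^{-1/2})$ by \eqref{tune}. As $P\zeta=0$, this proves \eqref{calexp}.

Finally, let $g$ be a component of $AS$, and put $g'_k=\bc^\top(\zeta_k-F_k\zeta_k)$. Then $Pg'^2\le C$ by \eqref{ridge}, and $g'^2\le CJ/\kappa$. Hence $P_ng'^2\le C+CJ/(\kappa\sqrt n)\le C$ by \eqref{hell}. Now \eqref{max} shows that $(R-P)(\bc^\top\zeta)=(R-P)g'=O_p(n^{-1/2})$. The last assertion follows from \eqref{calexp}.
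\end{proof}

Put $\psi^n_{r,y}=A\gamma_{r,y}-\bc_n(A\gamma_{r,y})^\top\zeta$. Since $PA\gamma_{r,y}=G_r(y)$, Lemmas \ref{celexp} and \ref{calib} give
\[
\sup_y|G_r(y;\tilde R)-G_r(y)-(R-P)\psi^n_{r,y}|=o_p(n^{-1/2}).
\]
Consider $R=P_n$. The DRM parameter of $P_n$ solves the score equation, so it equals $\theta(P_n)$, and $P_nA\eta$ vanishes there. Thus $w=1$ and $G_r(\cdot;\tilde R)=G_{r,n}$. Subtracting the three expansions yields, uniformly in $y$,
\begin{equation}\label{lin}
\begin{aligned}
\tilde G_r(y)-G_{r,n}(y)&=(\PP_n-P_n)\psi^n_{r,y}+o_p(n^{-1/2}),\\
\tilde G^*_r(y)-\tilde G_r(y)&=(\PP_n^*-\PP_n)\psi^n_{r,y}+o_p(n^{-1/2}).
\end{aligned}
\end{equation}

\begin{lemma}\label{gauss}
Let $(R,R^\dagger)$ be $(P_n,\PP_n)$ or $(\PP_n,\PP_n^*)$. Given $R$, the process $\sqrt n(R^\dagger-R)\psi^n_{r,y}$ converges weakly to $\ZZ$ in probability, and $\ZZ$ has paths in $\DD_0$.
\end{lemma}

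\begin{proof}
By \eqref{ridge}, \eqref{lln} and \eqref{covs},
\[
\cov_R(\psi^n_{r,x},\psi^n_{s,y})-\cov_P(\psi^n_{r,x},\psi^n_{s,y})=o_p(1)+O_p\{J/(\kappa\sqrt n)\}=o_p(1).
\]
The second covariance tends to $\tilde\omega_{rs}(x,y)$ by Lemma \ref{geom}(c). Also $|\psi^n_{r,y}|\le CA|q|+C\sqrt{J/\kappa}$, and $J/\kappa=o(n)$. Uniform integrability therefore gives the Lindeberg condition in probability. So the finite-dimensional distributions converge.

It remains to prove asymptotic equicontinuity for $\varrho$, under which $\RR$ has covering numbers $O(\epsilon^{-2})$. We treat the three terms of $\psi^n_{r,y}$ separately, writing $\varrho=\varrho(y,y')$.

The functions $A(h_rI_y)$ form a bounded VC class. Its empirical process is asymptotically equicontinuous in the $L^2$ distance of the sampled distribution, uniformly over that distribution \citep[Theorems 2.8.2 and 2.8.3]{vw}. By \eqref{max}, the squared $L^2(R)$ distance is at most $\varrho^2+o_p(1)$, uniformly in $y,y'$. This settles the first term.

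For the second term, $|B_r(y)-B_r(y')|\le C\varrho$ and $\sqrt n(R^\dagger-R)AS=O_p(1)$.

For the third term, put $\bc=\bc_n(A\gamma_{r,y}-A\gamma_{r,y'})$. The map $A$ and the projection on $\cS$ are contractions, so \eqref{ridge} gives
\[
\bc^\top(\Sigma+\kappa I)\bc\le\|u_{r,y}-u_{r,y'}\|^2_{\cH}\le C\varrho^2 .
\]
The event $\|\cov_R(\zeta,\zeta)-\Sigma\|\le\kappa$ has probability tending to one. On it, $\var_R(\bc^\top\zeta)\le C\varrho^2$ for all $y,y'$. In addition, $|\bc^\top\zeta|^2\le CJ\varrho^2/\kappa$. The fourth moment formula for independent sums gives
\[
\e\big[\{\sqrt n(R^\dagger-R)\bc^\top\zeta\}^4\mid R\big]\le C\{1+J/(n\kappa)\}\varrho^4\le C\varrho^4 .
\]
Chaining in $L^4$ \citep[Theorem 2.2.4]{vw} bounds the conditional $L^4$ norm of the supremum over $\varrho\le\delta$ by
\[
C\Big(\int_0^a\epsilon^{-1/2}d\epsilon+\delta/a\Big),\qquad 0<a<1 .
\]
Taking $a=\sqrt\delta$ completes the proof.
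\end{proof}

The process statements of Theorems \ref{upper} and \ref{boot} follow from \eqref{lin} and Lemma \ref{gauss}.

By \eqref{hell}, the sequence $\sqrt n(\bG_n-\bG)$ is bounded, and its increments are uniformly at most $C\varrho+o(1)$. By the Arzel\`a--Ascoli argument, every subsequence has a further subsequence along which it converges to some $z\in\DD_0$. Along that subsequence, the delta method gives
\[
\sqrt n\{\varphi(\tilde\bG)-\varphi(\bG_n)\}\rightsquigarrow\varphi'(\ZZ+z)-\varphi'(z)=\varphi'(\ZZ).
\]
This proves Theorem \ref{upper}. The last part of Theorem \ref{boot} follows from the delta method for the bootstrap \citep[Theorem 23.9]{vdv} and the continuity of the normal limit. \qed

\subsection*{Proof of Theorem \ref{lower}}

A score in $\cT$ respects the DRM only to first order. The following lemma corrects the second-order error.

\begin{lemma}\label{mask}
Let $F_n^\circ\to F$ in total variation be exchangeable distributions on $\RR^d$, with marginals $G_n^\circ$ and $G$. Let $G_n$ be distributions with $\|n(G_n-G_n^\circ)-cG\|_1\to0$ for some $c\in L^1(G)$. Put
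\[
F_n^\nu=(1-\nu/n)F_n^\circ+(\nu/n)G^{\otimes d}.
\]
\begin{enumerate}
\item[(a)] For every $\epsilon>0$ and all sufficiently large fixed $\nu$, there are exchangeable $F_n$ with marginal $G_n$ and $\limsup_nnH^2(F_n,F_n^\nu)\le\epsilon$. If the $F_n^\circ$ are random effects distributions, so are the $F_n$.
\item[(b)] If $F$ satisfies the condition of Theorem \ref{lower}(c), there are exchangeable $F_n$ with marginal $G_n$ and $nH^2(F_n,F_n^\circ)\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first describe how to repair a marginal. Let $F'$ be exchangeable with marginal $G'$, and let $G''$ be any distribution. Independently for each member $y_l$, keep it with probability $\{d(G'\wedge G'')/dG'\}(y_l)$, and otherwise redraw it from the normalized measure $(G''-G')_+$. The resulting $F''$ is exchangeable with marginal $G''$, and
\begin{equation}\label{repair}
\|F''-F'\|_1\le d\,\|G''-G'\|_1 .
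\end{equation}
This operation preserves random effects distributions.

(a) Note that $Gc=0$. Given $\delta>0$, choose a bounded $c'$ with $Gc'=0$ and $G|c-c'|\le\delta$. For $\nu\ge\sup|c'|$, put
\[
F_n'=(1-\nu/n)F_n^\circ+(\nu/n)\{(1+c'/\nu)G\}^{\otimes d}.
\]
Its marginal is $G_n^\circ+(\nu/n)(G-G_n^\circ)+c'G/n$, which is within $\{\delta+o(1)\}/n$ of $G_n$. Let $F_n$ be its repair to marginal $G_n$. The function $H^2$ is jointly convex and is subadditive over products. Also $|\sqrt{1+x}-1|\le|x|$. Therefore
\[
H^2(F_n',F_n^\nu)\le\frac\nu n\,d\,G(c'/\nu)^2 .
\]
With \eqref{hell} and \eqref{repair}, this gives $\limsup_nnH^2(F_n,F_n^\nu)\le2d\delta+2d\,G(c'^2)/\nu$. Choose $\delta$ small and then $\nu$ large.

(b) Consider the functions $\e_F(g\mid Y_1=\cdot)$ with $g$ bounded, symmetric and centered. They are dense among the centered functions in $L^1(G)$. Indeed, if a bounded $f$ annihilates them all, taking $g=Af-Gf$ shows that $Af$ is constant, so $f$ is constant. Density follows from the Hahn--Banach theorem.

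Choose such a $g$ with $G|c-\e_F(g\mid Y_1=\cdot)|\le\delta$, and put $F_n'=\{1+(g-F_n^\circ g)/n\}F_n^\circ$. Then $H^2(F_n',F_n^\circ)=O(n^{-2})$, and the marginal of $F_n'$ is within $\{\delta+o(1)\}/n$ of $G_n$. Repair it, and let $\delta\to0$ by a diagonal argument.
\end{proof}

\emph{Step 1: two perturbations.} Let $\mu$ be a probability measure, and suppose that $\mu f=0$, $|f|\le\Gamma$ and $\mu\Gamma^2<\infty$. Let $\mu_n$ be the probability measure proportional to $e^{f/\sqrt n}\ind(\Gamma\le\sqrt n/2)\mu$. By dominated convergence, with a multiple of $\Gamma^2$ as dominating function,
\begin{equation}\label{tilt}
\Big\|\mu_n-\Big(1+\frac f{\sqrt n}+\frac{f^2-\mu f^2}{2n}\Big)\mu\Big\|_1=o(1/n),
\end{equation}
and $\sqrt n\{(d\mu_n/d\mu)^{1/2}-1\}\to f/2$ in $L^2(\mu)$. Also $\mu_n\le2\mu$ for large $n$.

Fix $v\in\cT$, and put $b_k(x)=\e_{F_k}(v_k\mid Y_1=x)$. For $f\in\cH$ we have $\langle b,f\rangle=\cov_P(v,Af)$, which vanishes on $\cN$. Hence $b\in\cS$. That is, $b_k=a+\beta^\top Q_k$, and each $b_k$ lies in $L^2(\bar G)$.

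Let $G_{k,n}$ be the above perturbation of $G_k$ with $f=b_k$ and the common envelope $\Gamma=\max_s|b_s|$. These distributions satisfy \eqref{drm} exactly. Their parameter is $\theta^*+\beta/\sqrt n$, with the normalizing constants absorbed in the intercepts. This is possible because the constants depend on $k$ only through $\pi(k)$. By \eqref{tilt},
\begin{equation}\label{deriv}
\sqrt n(\bG_n-\bG)\to\dot\bG(v)\in\DD_0,\qquad\dot G_r(v)(y)=\langle b,u_{r,y}\rangle=\cov_P(v,\psi_{r,y}).
\end{equation}

Let $F^\circ_{k,n}$ be the perturbation of $F_k$ with $f=v_k$ and $\Gamma=|v_k|$. By \eqref{tilt}, its marginal agrees with $G_{k,n}$ to first order. The hypothesis of Lemma \ref{mask} holds with
\[
c=\tfrac12\{b_k^2-G_kb_k^2-\e_{F_k}(v_k^2\mid Y_1=\cdot)+F_kv_k^2\}.
\]
Part (c) of the theorem now follows from Lemma \ref{mask}(b).

\medskip
\emph{Step 2: reductions.} Any loss is the increasing limit of the bounded Lipschitz losses
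\[
L_j(x)=\min\big[j,\ \inf_{x'}\max\{L(x'),\,j\|x-x'\|_{\mathbb B}\}\big].
\]
So we may assume that $L$ is bounded and Lipschitz.

Let $v^1,v^2,\dots$ be an orthonormal basis of the closed span of the $\psi_{r,y}$, and let $N_1,N_2,\dots$ be independent standard normal variables. By \eqref{deriv}, the series $\sum_iN_i\dot\bG(v^i)$ has the covariance of $\ZZ$. Since $\ZZ$ is tight in $\DD_0$, the series converges uniformly almost surely \citep{ito}.

Fix $p$. For $z\in\RR^p$, put $v=\sum_{i\le p}z_iv^i$ and $\Phi z=\varphi'\{\dot\bG(v)\}$, and write $N=(N_1,\dots,N_p)^\top$. It suffices to prove the lower bound $\e L(\Phi N)$.

\medskip
\emph{Step 3: a Bayes bound for the uncorrected family.} Let $\bG_n^z$ and $P_n^{\circ z}=(F^\circ_{k,n})$ be the objects of Step 1 for this $v$. Let $\Lambda_n(z)$ be the likelihood ratio of the data under $P_n^{\circ z}$ relative to $P$. With probability tending to one under $P$, no observation is truncated. Thus
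\[
\log\Lambda_n(z)=z^\top\Delta_n-|z|^2/2+o_p(1),\qquad\Delta_n\rightsquigarrow N,
\]
where $\Delta_n$ is the vector of normalized sums of $v^1,\dots,v^p$ over the clusters. The limit of $\Lambda_n(z)$ has mean one, so $\Lambda_n(z)$ is uniformly integrable.

Let $\mu$ be a finitely supported prior. By \eqref{deriv}, every possibly randomized estimator of $\varphi(\bG_n^z)$ from data with distribution $P_n^{\circ z}$ has Bayes risk at least
\[
\e_P\inf_{a\in\mathbb B}\int L(a-\Phi z)\Lambda_n(z)\,d\mu(z)-o(1).
\]
The $o(1)$ term does not depend on the estimator. The infimum is a Lipschitz function of finitely many likelihood ratios. So the bound converges to
\[
r(\mu)=\e\inf_{a\in\mathbb B}\int L(a-\Phi z)e^{z^\top N-|z|^2/2}\,d\mu(z),
\]
the Bayes risk for estimating $\Phi z$ from one $N(z,I_p)$ observation.

For a centered Gaussian vector $X$, $\e L(a+X)$ is smallest at $a=0$ \citep{anderson55}. Hence the prior $N(0,\tau^2I_p)$ has Bayes risk $\e L\{\tau(1+\tau^2)^{-1/2}\Phi N\}$, which tends to $\e L(\Phi N)$ as $\tau\to\infty$. Since $L$ is bounded and Lipschitz, and $z\mapsto N(z,I_p)$ is uniformly continuous in total variation, a fine finite discretization of this prior changes $r$ arbitrarily little. Given $\epsilon>0$, we may thus fix a finitely supported $\mu$ with $r(\mu)\ge\e L(\Phi N)-\epsilon$.

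\medskip
\emph{Step 4: transfer to the model.} Apply Lemma \ref{mask}(a) to every $k$ and every $z$ in the support of $\mu$, with one common $\nu$. This gives $P_n^z$ with marginals $\bG_n^z$, so $P_n^z\in\mathcal P$. Because $H^2(F^\nu_{k,n},F^\circ_{k,n})\le2\nu/n$ and $H^2(F^\circ_{k,n},F_k)=O(1/n)$, there is a finite $K$ such that all $P_n^z$ lie in $\mathcal U_n(K)$ for large $n$.

By \eqref{hell} and subadditivity of $H^2$, the distributions of the whole data set under $P_n^z$ and under $(F^\nu_{k,n})_k$ are within $2\sqrt\epsilon+o(1)$ in total variation. Data from $(F^\nu_{k,n})_k$ can be generated from data from $P_n^{\circ z}$. One replaces each cluster independently, with probability $\nu/n$, by a draw from $G_k^{\otimes d_k}$. This randomization does not depend on $z$, so Step 3 applies. The minimax risk over $\mathcal U_n(K)$ is therefore at least
\[
\e L(\Phi N)-\epsilon-2\sqrt\epsilon\,\sup L-o(1).
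\]
This proves the inequality in (a). Every sequence with $P_n\in\mathcal U_n(K)$ is local, so attainment follows from Theorem \ref{upper}.

\medskip
\emph{Step 5: random effects.} For a random effects distribution, $\cov\{f(Y_1),f(Y_2)\}\ge0$ for every $f\in L^2(G_k)$. Hence
\begin{equation}\label{spec}
d_k^{-1}\var_{G_k}(f)\le\var_{F_k}(Af)\le\var_{G_k}(f).
\end{equation}
It follows that $A\cH$ is closed in $\cL$ and contains all $\psi_{r,y}$. The scores in Step 2 thus have the form $v_k(\yy)=\sum_lg_k(y_l)$ with $g_k\in L^2(G_k)$.

In the definition of $F^\circ_{k,n}$, use $\Gamma=d_k\max_l|g_k(y_l)|$. Its density relative to $F_k$ is then $\prod_l\chi(y_l)$ for a bounded $\chi\ge0$, so $F^\circ_{k,n}$ is a random effects distribution. By Lemma \ref{mask}(a), so are the components of $P_n^z$. Steps 3 and 4 are unchanged, which proves (b). \qed

\subsection*{Proof of Theorem \ref{compare}}

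The inequality in (a) holds because $\psi$ is the projection on $\cT$ of both $Au$ and $A\gamma$. We have $\langle Tf,f'\rangle=\cov_P(Af,Af')$. Hence $A\gamma\in\cT$ if and only if $T\gamma\perp\cN$, that is, $T\gamma\in\cS$.

For (b), centering each component is an orthogonal projection in $\cH$. It maps $\cS$ into itself, since for $b\in\cS$ the mean $G_kb_k$ depends only on $\pi(k)$ and $q$ contains the constant 1. It therefore also maps $\cN$ into itself. So we may assume that $\gamma\ne0$ and $f\in\cN$ are centered.

By \eqref{spec}, $d^{-1}I\le T\le I$ on centered tuples. Since $f\perp\gamma$,
\[
\|\gamma\|_{\cH}^4=\langle\gamma-f,\gamma\rangle^2\le\langle\gamma-f,T(\gamma-f)\rangle\,\langle\gamma,T^{-1}\gamma\rangle .
\]
Taking the infimum over $f$ as in \eqref{bound} gives $\tilde\sigma^2\ge\|\gamma\|_{\cH}^4/\langle\gamma,T^{-1}\gamma\rangle$. For an operator with spectrum in $[1/d,1]$, Kantorovich's inequality states that
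\[
\langle\gamma,T\gamma\rangle\langle\gamma,T^{-1}\gamma\rangle\le\frac{(d+1)^2}{4d}\|\gamma\|_{\cH}^4 .
\]
Since $\sigma^2_{\rm CEL}=\langle\gamma,T\gamma\rangle$, the proof is complete. \qed

\end{document}
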